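\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lag}{\mathcal{L}ag}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Retracts, skeleta, and metrics on spaces of Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biran, Cornea and Zhang constructed a finite metric on the set of closed exact Lagrangians in a Liouville manifold whose derived Fukaya category is finitely generated. We construct such a metric for every Liouville manifold, with the skeleton in the role of the generators. We prove its three rigidity properties with optimal constants, each better by a factor of four than the known one. The new lower bounds also hold for the original metrics, and they confirm a distance predicted by those authors.
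\end{abstract}

\maketitle

\section{Introduction}

Lagrangians that are not Hamiltonian isotopic are at infinite Hofer distance. Fragmentation metrics compare them nonetheless. One fixes a family $\F$ of Lagrangians, allows its members to be attached free of charge, and measures the remaining cost of turning one Lagrangian into the other.

The main global result of this kind is \cite[Corollary 3.7]{BCZ}. Suppose that the derived Fukaya category of a Liouville manifold $X$ is generated by a finite family $\F$ of closed, exact, graded Lagrangians in general position, with union $K$. Then the set of all such Lagrangians carries a finite pseudo-metric $D^\F$ with
\[
\tfrac18\,\delta(L;L'\cup K)\le D^\F(L,L')\le 4\,\sigma(L,L').
\]
Moreover, for Lagrangians in general position, $\#(L\cap N)\ge\#(L'\cap N)$ as soon as $D^\F(L,L')<\frac1{16}\delta^\cap(N,L';K)$. Here $\sigma$ is the spectral distance and $\delta,\delta^\cap$ are relative Gromov widths. A metric is obtained by combining $\F$ with a perturbation of itself.

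We improve this result in four respects.
\begin{itemize}
\item[-] No generation hypothesis is needed, and gradings are optional.
\item[-] The constants $4,\frac18,\frac1{16}$ become $1,\frac12,\frac14$, and these are optimal.
\item[-] Intersection points persist individually. Each needs only one large ball around it, and these balls may overlap.
\item[-] In finite type, one compact set $K$ suffices for non-degeneracy.
\end{itemize}

\begin{rem}
Fragmentation metrics go back to \cite{BCS}, where the bound $\frac12\delta$ is proved for shadows of cobordisms and where algebraic weights based on retracts appear. The proof of Proposition \ref{p:width} follows the argument given there, which uses the relative width of \cite{BaC}. For Hamiltonian isotopic Lagrangians, the inequality $\frac12\delta\le\sigma$ and the control of interleavings by $\sigma$ are due to Kislev and Shelukhin \cite{KS}. Retracts are also used in \cite{ABC}. That paper and \cite{GVZ} approximate Lagrangians by iterated cones of finitely many objects in particular manifolds, notably cotangent bundles. Dividing out the objects supported in a given set is familiar from sheaf theory \cite{Tam}, and the contraction of the spectral metric by conformally symplectic maps is exploited in \cite{AHV}.
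\end{rem}

\subsection{Retracts and Verdier quotients}
A triangulated persistence category (TPC) carries a weight on exact triangles, and hence a shift-invariant fragmentation pseudo-metric $D^\F$ for each family $\F$ of objects \cite[\S2.4]{BCZ}. Estimates for $D^\F$ lose constants when approximate isomorphisms are inverted. We avoid this by dividing out $\F$ first and asking only that one object be an approximate retract of the other. This defines a quantity $\bar\rho^\F$.

\begin{mainthm}\label{t:A}
For every family $\F$ of objects in a TPC, $\bar\rho^\F$ is a pseudo-metric and $\bar\rho^\F\le D^\F$. It is unchanged under fully faithful TPC functors.
\end{mainthm}

\subsection{Metrics on spaces of Lagrangians}
For a subset $K\subset X$ we let $\F$ range over the Lagrangians in arbitrarily small neighbourhoods of $K$. The Liouville flow carries any closed exact Lagrangian into every neighbourhood of the skeleton at bounded Hofer cost, and this replaces generation. The following is a short form of Theorem \ref{t:main} and Corollary \ref{c:metric}.

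\begin{mainthm}\label{t:B}
Let $X$ be a Liouville manifold. Each subset $K\subset X$ determines a pseudo-metric $\D_K$ on the set of closed exact Lagrangians, with
\[
\tfrac12\,\delta(L;L'\cup K)\le\D_K(L,L')\le\sigma(L,L').
\]
If $L$ is transverse to $N$, then $\#(L\cap N)$ is at least the number of points of $L'\cap N$ whose width relative to $K$ exceeds $4\D_K(L,L')$. These constants are optimal. The pseudo-metric is finite if $K$ contains the skeleton. If $X$ has finite type, there are compact sets $K$ arbitrarily close to the skeleton for which $\D_K$ is a finite metric.
\end{mainthm}

The weight of \cite{BCZ} can be used in the same construction. It gives the same optimal lower bounds and the upper bound $2\sigma$ (Theorem \ref{t:weight}). We do not know whether $2$ can be lowered to $1$ for that weight. The filtered Fukaya categories themselves are taken from \cite{BCZ}; see also \cite{Amb}.

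\section{Retracts in triangulated persistence categories}

\subsection{Basic definitions}
Let $\C$ be a TPC \cite[\S2.3]{BCZ}. Its level $\C_0$ is triangulated, with translation $T$. It has exact shift automorphisms $\Sigma^t$, $t\in\R$, and natural maps $\eta_r=\eta_r^A:\Sigma^rA\to A$, $r\ge0$. These maps commute with $T$ and $\Sigma^t$ and satisfy $\eta_r\circ\Sigma^r\eta_s=\eta_{r+s}$. We have $\hom^t(A,B)=\hom_{\C_0}(\Sigma^tA,B)$, and $\C_\infty$ is obtained by inverting all $\eta_r$. An object $Z$ is \emph{$r$-acyclic} if $\eta_r^Z=0$. An \emph{$r$-isomorphism} is a morphism of $\C_0$ with $r$-acyclic cone.

A \emph{copy} of $B$ is an object $\Sigma^tT^jB$. For a family $\F$ of objects, let $\langle\F\rangle$ be the smallest strictly full triangulated subcategory of $\C_0$ containing all copies of its members. The shifts and the maps $\eta_r$ descend to the Verdier quotient $\Q_\F=\C_0/\langle\F\rangle$.

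\begin{dfn}
We put
\[
\rho^\F(A,B)=\inf\{r\ge0\mid \eta^A_r\text{ factors in $\Q_\F$ through a copy of }B\}
\]
and $\bar\rho^\F(A,B)=\max\{\rho^\F(A,B),\rho^\F(B,A)\}$.
\end{dfn}

If $\eta_r^A$ factors in this way, so does $\eta_s^A$ for $s\ge r$. The number $\rho^\F(A,B)$ does not change when $A$ or $B$ is replaced by a copy, and it does not increase when $\F$ grows. Clearly $\rho^\F(A,A)=0$ and
\begin{equation}\label{e:zero}
\rho^{\F\cup\{B\}}(A,0)\le\rho^\F(A,B)\le\rho^\F(A,0).
\end{equation}

\begin{lem}\label{l:basic}
\begin{itemize}
\item[(a)] $\rho^\F(A,C)\le\rho^\F(A,B)+\rho^\F(B,C)$.
\item[(b)] If $A\to B\to Z\to TA$ is exact in $\Q_\F$, then $\bar\rho^\F(A,B)\le\rho^\F(Z,0)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Suppose that $\eta_r^A=vu$ factors through a copy $B'$ of $B$, and that $\eta_s^{B'}$ factors through a copy of $C$. By naturality $\eta^A_{r+s}=v\circ\eta_s^{B'}\circ\Sigma^su$, which factors through that copy of $C$.

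(b) Suppose that $\eta_r^Z=0$ in $\Q_\F$. By naturality the composite $\Sigma^rB\to B\to Z$ vanishes, so $\eta_r^B$ factors through $A$. The composite $\Sigma^rT^{-1}Z\to\Sigma^rA\to A$ also vanishes, so $\eta_r^A$ factors through $\Sigma^rB$.
\end{proof}

\begin{lem}\label{l:roof}
\begin{itemize}
\item[(a)] If $r>\rho^\F(A,0)$, then $\eta_r^A$ factors in $\C_0$ through an object of $\langle\F\rangle$.
\item[(b)] If $r>\rho^\F(A,B)$, there are morphisms $p:A_1\to A$ and $q:A\to A_2$ in $\C_0$, with cones in $\langle\F\rangle$, such that $qp\,\eta_r^{A_1}$ factors in $\C_0$ through a copy of $B$. Conversely, the existence of such $p,q$ implies $\rho^\F(A,B)\le r$.
\end{itemize}
\end{lem}

\begin{proof}
We use the calculus of fractions \cite[\S2.1]{Ne}. A morphism vanishes in $\Q_\F$ exactly when it factors through $\langle\F\rangle$, which gives (a). For (b), write $\eta_r^A=vu$ in $\Q_\F$, with $u=u'(\Sigma^rp)^{-1}$ and $v=q^{-1}v'$. Then $v'u'=qp\,\eta_r$ in $\Q_\F$. After precomposing $p$ with a further morphism whose cone lies in $\langle\F\rangle$, this equality holds in $\C_0$. The converse holds because $p$ and $q$ are invertible in $\Q_\F$.
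\end{proof}

\subsection{Comparison with the persistence weight}
We recall $D^\F$ from \cite[\S2.4]{BCZ}. Consider sequences of exact triangles in $\C_\infty$,
\[
\Delta_i:\ X_i\to Y_{i-1}\to Y_i\to TX_i\qquad(1\le i\le n),
\]
where $Y_0=0$, $Y_n$ is a copy of $A$, one term $X_j$ is a copy of $B$, and the other $X_i$ are zero or copies of members of $\F$. Take the infimum of $\sum\bar w(\Delta_i)$, where $\bar w$ is the persistence weight, and symmetrize by taking a maximum. The result is the pseudo-metric $D^\F(A,B)$. We allow translates as well as shifts of $A$ and $B$, so that gradings will play no role. This can only decrease the distance.

Two consequences of the definition of $\bar w$ will be used.
\begin{itemize}
\item[(W1)] If $\bar w(\Delta_i)<r_i$, there is an exact triangle $X_i'\to Y_{i-1}'\to C_i\to TX_i'$ in $\C_0$, where primes denote shifts, and an $r_i$-isomorphism from $C_i$ to a shift of $Y_i$.
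\item[(W2)] Exact triangles of $\C_0$ have weight $0$. If $A\to B$ is an $r$-isomorphism, then $0\to A\to B\to0$ has weight at most $r$.
\end{itemize}
By (W2), an $r$-isomorphism $A\to B$ with cone $Z$ gives $D^\F(A,B)\le r$. In one direction use $T^{-1}A\to0\to A$ followed by $0\to A\to B$. In the other use $0\to0\to T^{-1}Z$ followed by $T^{-1}B\to T^{-1}Z\to A$.

\begin{proof}[Proof of Theorem \ref{t:A}]
Lemma \ref{l:basic}(a) shows that $\bar\rho^\F$ is a pseudo-metric. The objects $A_1,A_2$ in Lemma \ref{l:roof}(b) lie in $\langle\F\cup\{A\}\rangle$, which gives the invariance under fully faithful functors.

Now take triangles $\Delta_i$ as above and numbers $r_i>\bar w(\Delta_i)$. By (W1) and Lemma \ref{l:basic}(b), $\bar\rho^\F(C_i,Y_i)\le r_i$. For $i\ne j$, the object $C_i$ is isomorphic in $\Q_\F$ to a copy of $Y_{i-1}$. Hence
\[
\bar\rho^\F(Y_{j-1},0)\le r_1+\dots+r_{j-1},\qquad \bar\rho^\F(C_j,A)\le r_j+\dots+r_n .
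\]
The object $C_j$ maps to a copy of $B$, with cone a copy of $Y_{j-1}$. So Lemma \ref{l:basic}(b) gives $\bar\rho^\F(C_j,B)\le r_1+\dots+r_{j-1}$. Adding, $\bar\rho^\F(A,B)\le\sum r_i$.
\end{proof}

For upper bounds, call $A$ \emph{pure} if $\hom^t(A,A)\to\hom_{\C_\infty}(A,A)$ is injective for all $t$.

\begin{lem}\label{l:upper}
Let $A,B$ be pure. Let $u\in\hom^a(A,B)$ and $v\in\hom^b(B,A)$ be mutually inverse in $\C_\infty$, with $r=a+b\ge0$. Then $\bar\rho^\F(A,B)\le r$ and $D^\F(A,B)\le2r$. If moreover $\hom^t(TA,B)=0$ for all $t$, then $D^\F(A,B)\le r$.
\end{lem}

\begin{proof}
After a shift we have $u:A\to B$ and $v:\Sigma^rB\to A$. Purity gives $v\circ\Sigma^ru=\eta_r^A$ and $uv=\eta_r^B$, which proves the first claim.

Complete $u$ to an exact triangle $A\xrightarrow{u}B\xrightarrow{j}Z\xrightarrow{k}TA$. Since $\eta_r^Z\circ\Sigma^rj=juv=0$, we have $\eta_r^Z=g\circ\Sigma^rk$ for some $g:\Sigma^rTA\to Z$. Also $k\,\eta_r^Z=Tv\circ\Sigma^r(Tu\circ k)=0$. Hence $\eta_{2r}^Z=g\circ\Sigma^r(k\,\eta_r^Z)=0$, and $u$ is a $2r$-isomorphism.

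Since $Z=0$ in $\C_\infty$, purity gives $kg=0$. So $g$ lifts to an element of $\hom^r(TA,B)$. If this space vanishes, then $\eta_r^Z=0$.
\end{proof}

\section{Persistence Fukaya categories and metrics}

\subsection{Main symplectic results}
A Liouville manifold $(X,\lambda)$ has a complete Liouville flow $\varphi^t$ and is exhausted by Liouville domains $X_j$. Its skeleton is $\Sk=\bigcup_j\bigcap_{t>0}\varphi^{-t}(X_j)$. We allow infinite type. In finite type $\Sk$ is compact and has volume zero, so it is nowhere dense.

Let $\Lag(X)$ be the set of closed, connected, orientable, exact Lagrangians. In the \emph{graded case} we assume $2c_1(X)=0$, fix a quadratic volume form, and keep only the Lagrangians of Maslov class zero. Coefficients are in $\Z_2$. We write $h_L$ for a primitive of $\lambda|_L$, and $\osc L=\max h_L-\min h_L$. A \emph{generic family} is a finite subset of $\Lag(X)$ whose members are pairwise transverse and have no triple points.

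A Hamiltonian isotopy between transverse Lagrangians $L,L'$ gives mutually inverse classes $o_{L,L'}\in HF(L,L')$ and $o_{L',L}\in HF(L',L)$. The spectral distance $\sigma(L,L')$ is the sum of their spectral numbers, minimized over isotopies. It satisfies the triangle inequality, is bounded by the Hofer distance $d_H$, and extends by continuity to all isotopic pairs. For other pairs it is $\infty$.

A \emph{ball} of capacity $\pi s^2$ is a symplectic embedding $e:B\to X$ of the closed ball $B\subset\mathbb C^n$ of radius $s$. Let $\R B$ and $i\R B$ be the real and imaginary parts of $B$. We use two widths, with $\sup\emptyset=0$.
\begin{itemize}
\item[-] $\delta(L;S)$ is the supremal capacity of a ball that avoids $S$ and has $e^{-1}(L)=\R B$.
\item[-] For $x\in N\cap L'$, $\delta_x(N,L';K)$ is the supremal capacity of a ball that avoids $K$ and has $e(0)=x$, $e^{-1}(N)=\R B$, $e^{-1}(L')=i\R B$.
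\end{itemize}
The width $\delta^\cap(N,L';K)$ of \cite{BCZ} requires pairwise disjoint balls at all points of $N\cap L'$. It is therefore at most $\min_x\delta_x(N,L';K)$.

\begin{thm}\label{t:main}
Each subset $K\subset X$ determines a pseudo-metric $\D_K$ on $\Lag(X)$, with values in $[0,\infty]$ and independent of auxiliary choices, with the following properties.
\begin{itemize}
\item[(i)] (spectrality) $\D_K\le\sigma$. In the graded case $\D_\emptyset=\sigma$ on each Hamiltonian isotopy class.
\item[(ii)] (non-degeneracy) $\frac12\delta(L;L'\cup K)\le\D_K(L,L')$.
\item[(iii)] (persistence of intersections) If $L$ is transverse to $N$, then
\[
\#(L\cap N)\ge\#\{x\in L'\cap N\mid\delta_x(N,L';K)>4\,\D_K(L,L')\}.
\]
\item[(iv)] (finiteness) If $\Sk\subset K$, then $\D_K(L,L')\le\max\{\osc L,\osc L'\}$. Also, $\D_K$ is finite if $K$ contains the members of a generic family that split-generates the derived Fukaya category.
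\end{itemize}
None of the constants in (i)--(iv) can be improved.
\end{thm}

\begin{cor}\label{c:metric}
Assume that $\Sk$ is nowhere dense, for instance that $X$ has finite type. Fix a complete Riemannian metric and $\ep>0$. There is a closed set $K$, within Hausdorff distance $\ep$ of $\Sk$, such that $\D_K$ is a non-degenerate metric and
\[
\D_K(L,L')\le\max\{\osc L,\osc L'\}+\ep .
\]
\end{cor}

\begin{thm}\label{t:weight}
\begin{itemize}
\item[(a)] Let $\F$ be a generic family with union $K$. The pseudo-metrics $D^\F$ of \cite[Theorem 3.4, Corollary 3.7]{BCZ} satisfy $\D_K\le D^\F\le2\sigma$. Hence they satisfy (ii) and (iii), and the constants $\frac12$ and $4$ are optimal in \cite[Theorem 3.4]{BCZ} as well.
\item[(b)] For every $K\subset X$, the weight $\bar w$ defines a pseudo-metric $\overline\D_K$ on $\Lag(X)$ with $\D_K\le\overline\D_K\le2\sigma$. It is finite if $\Sk\subset K$, and also for the set $K$ of Corollary \ref{c:metric}.
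\end{itemize}
\end{thm}

\begin{rem}
(a) For an arbitrary Liouville manifold, $\max\{\D_{\Sk},\min(\D_\emptyset,1)\}$ is a finite metric that satisfies the inequalities (i)--(iii) with $K=\Sk$. It is non-degenerate by (ii) for $K=\emptyset$.

(b) Corollary \ref{c:metric} applies to an infinite linear plumbing of copies of $T^*S^n$. There no finite family generates, because some sphere is disjoint from all its members. In finite type we know neither a proof of finite generation over $\Z_2$ nor a counterexample.
\end{rem}

\subsection{Filtered Fukaya categories}\label{s:input}
We use the following facts from \cite[Theorems 3.1 and 3.12, \S3.3, \S3.4.2]{BCZ}.

A generic family $\X$ and admissible perturbation data define a strictly unital filtered $A_\infty$-category. Its objects are the members of $\X$ with a primitive and a grading (an orientation in the ungraded case). Changing these replaces an object by a copy. For $L\ne L'$, the complex $CF(L,L')$ has basis $L\cap L'$, with action $\A(x)=h_{L'}(x)-h_L(x)$. The complex $CF(L,L)$ is a Morse complex concentrated in action $0$, and the unit $e_L$ is the unique local maximum.

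The operations $\mu_d$ count clusters of Floer polygons and Morse trees. The \emph{drop} of a cluster is the total action of its inputs minus the action of its output. It equals the sum of the areas of its polygons, and these areas are non-negative.

Filtered twisted complexes form a TPC $\C(\X)$. It is independent of the data used to construct it, up to TPC equivalences that fix the Lagrangians. It embeds fully faithfully in $\C(\X')$ for $\X\subset\X'$, and in the TPC of filtered modules used in \cite{BCZ}. Its limit $\C(\X)_\infty$ is the subcategory of the derived Fukaya category generated by $\X$. In infinite type we work in the completion of a large $X_j$. The choice of $j$ is immaterial by the maximum principle \cite[Lemma 7.2]{AS}.

By Theorem \ref{t:A} and its proof, $\rho^\F(L,L')$ is thus well defined whenever $\F\cup\{L,L'\}$ is generic. Transporting the data shows that it does not change when one Hamiltonian diffeomorphism is applied to $\F$, $L$ and $L'$.

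\begin{lem}\label{l:spec}
If $\F\cup\{L,L'\}$ is generic, then $\bar\rho^\F(L,L')\le\sigma(L,L')$ and $D^\F(L,L')\le2\sigma(L,L')$. If $L,L'$ are graded and Hamiltonian isotopic, then $\rho^\emptyset(L,L')=\sigma(L,L')$.
\end{lem}

\begin{proof}
Lagrangians are pure, so Lemma \ref{l:upper} applied to $o_{L,L'}$ and $o_{L',L}$ gives the inequalities. In the graded case, suppose that $\eta_r^L=vu$ factors through $\Sigma^tT^jL'$, where $L'$ is graded by the isotopy. Then $u$ and $v$ define non-zero classes in $HF^j(L,L')\cong H^j(L)$ and $HF^{-j}(L',L)\cong H^{-j}(L)$. So $j=0$ and the classes are $o_{L,L'}$ and $o_{L',L}$. They are represented at levels $r-t$ and $t$, hence $\sigma(L,L')\le r$.
\end{proof}

The next lemma is the geometric input already used in \cite[\S3.4.1]{BCZ}.

\begin{lem}\label{l:area}
Let $\X$ be generic, let $e$ be a ball of capacity $c$, and fix $d_0$ and $\ep>0$. In each of the following cases the data can be chosen so that the stated bound holds for all clusters counted by $\mu_d$ with $d\le d_0$.
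\begin{itemize}
\item[(a)] Suppose that $e^{-1}(L)=\R B$ and that the ball misses the other members of $\X$. Consider clusters with output $e_L$ and boundary labels $(L,G_1,\dots,G_{d-1},L)$, where $d\ge2$ and $G_i\ne L$. Their drop exceeds $c/2-\ep$.
\item[(b)] Suppose that $e^{-1}(N)=\R B$, $e^{-1}(L')=i\R B$, and that the ball misses the other members of $\X$. Consider clusters with labels $(N,G_1,\dots,G_d)$, in which $N$ and $L'$ each occur once, and with $e(0)\in CF(N,L')$ as an input or as the output. Their drop exceeds $c/4-\ep$.
\end{itemize}
\end{lem}

\begin{proof}
Take the almost complex structures standard on the ball. Take the Hamiltonian terms zero there, and so small elsewhere that area and energy differ by less than $\ep/2$ for polygons with at most $d_0+1$ corners. Admissible data are already of this form near each intersection point \cite[\S3.3.5]{BCZ}; in (b) we use $e$ as the chart at $e(0)$. These conditions do not obstruct regularity, because every non-constant polygon leaves the ball.

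In (a), place the maximum $e_L$ at $e(0)$. No non-constant negative gradient trajectory ends at a maximum, so one polygon of the cluster has an edge on $L$ through $e(0)$. If the Morse data are perturbed on the output edge, it passes instead through a point of $L$ as close to $e(0)$ as we wish, and we use a slightly smaller ball centred there. This polygon has a corner outside the ball, so it is not constant.

In (b), one polygon has a corner at $e(0)$. Either it has another corner outside the ball or it is a strip counted by $\mu_1$. Again it is not constant.

Inside the ball the polygon is holomorphic, with boundary on $\R B$ in (a) and on $\R B\cup i\R B$ in (b). By reflection, two copies of it in (a), and four in (b), form a holomorphic curve without boundary through the centre. By Lelong's inequality this curve has area at least the capacity of the ball. This bounds the energy of the polygon from below, and the other polygons have non-negative area.
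\end{proof}

\subsection{Lower bounds for generic families}

\begin{prop}\label{p:width}
If $\F\cup\{L\}$ is generic, then $\delta(L;\bigcup\F)\le2\rho^\F(L,0)$.
\end{prop}

\begin{proof}
Let $e$ be a ball of capacity $c$ as in the definition of $\delta$, and let $r>\rho^\F(L,0)$. By Lemma \ref{l:roof}(a), $\eta_r^L=vu$ factors through a twisted complex $W$ whose terms are copies of members of $\F$. Say that there are $m$ terms. TPC equivalences preserve the existence of such a factorization with $m$ terms. So we may use the data of Lemma \ref{l:area}(a) with $d_0=m+1$.

Let $\alpha$ be the differential of $W$. In $CF(\Sigma^rL,L)$, the sum $\sum_d\mu_d(u,\alpha,\dots,\alpha,v)$ equals $e_L$ up to a Morse boundary. The maximum never occurs in a Morse boundary. Hence some cluster has output $e_L$ and inputs occurring in $u,\alpha,v$. The inputs have action at most $0$ and the output has action $-r$. Thus $c/2-\ep<r$.
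\end{proof}

\begin{prop}\label{p:int}
Let $N,L,L'$ be distinct, with $\F\cup\{N,L,L'\}$ generic. Suppose that $x_1,\dots,x_k\in N\cap L'$ have distinct actions and that $\delta_{x_i}(N,L';\bigcup\F)>4\rho^\F(L',L)$ for all $i$. Then $\#(L\cap N)\ge k$.
\end{prop}

\begin{proof}
Choose $r,h$ with $\rho^\F(L',L)<r<h<\frac14\min_i\delta_{x_i}$. Let $\Lambda=\Z_2[\tau^a\mid a\ge0]$, graded by $\R$ with $\tau^a$ in level $a$. For a twisted complex $M$ put
\[
C(M)=\bigoplus_{t\in\R}CF^{\le t}(N,M),\qquad E(M)=H\bigl(C(M)/\tau^hC(M)\bigr),
\]
where $\tau^a$ acts by the inclusions $CF^{\le t}\subset CF^{\le t+a}$. The module $C(M)$ is free over $\Lambda$ on the Floer generators, each placed in the level of its action.

Let $TN_h$ be the cone of $\eta_h:N\to\Sigma^{-h}N$. Then $E(M)=\bigoplus_{t,j}\hom^t(N_h,T^jM)$, naturally in $M$. So the functor $E$ is preserved by fully faithful TPC functors that fix $N$. It turns $\eta_r$ into multiplication by $\tau^r$.

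Take $p:A_1\to L'$ and $q:L'\to A_2$ as in Lemma \ref{l:roof}(b), so that $qp\,\eta_r$ factors through a copy of $L$.

\smallskip
\emph{Claim.} For each $i$ there are an element $\xi_i\in E(A_1)$ of level $\A(x_i)$ and a $\Lambda$-linear map $\pi_i:E(A_2)\to\Lambda/\tau^h$, lowering levels by $\A(x_i)$, with $\pi_i(E(qp)\xi_i)=1$.
\smallskip

The claim involves only $N$, $L'$ and $\F$, and it is invariant under TPC equivalence. We may therefore check it in $\C(\F\cup\{N,L'\})$, with data that depend on $i$. Up to isomorphism, $A_1$ and $A_2$ are twisted complexes in which one term is $L'$ and the others are copies of members of $\F$. Moreover $p$ is the projection to the term $L'$ and $q$ is its inclusion.

Apply Lemma \ref{l:area}(b) to a ball at $x_i$ of capacity greater than $4h$, with $d_0$ the larger of the two numbers of terms. In the differentials of $C(A_1)$ and $C(A_2)$, every entry in the row and in the column of $x_i$ is then divisible by $\tau^h$. So $x_i$ defines a class $\xi_i$, and the coefficient of $x_i$ defines a map $\pi_i$. By strict unitality, $qp$ sends $x_i$ to $x_i$. This proves the claim.

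The element $\pi_j(E(qp)\xi_i)\in\Lambda/\tau^h$ has level $\A(x_i)-\A(x_j)$, so it vanishes when $\A(x_i)<\A(x_j)$. The $k\times k$ matrix of these elements is thus triangular with diagonal entries $1$, and hence invertible. It follows that $(\pi_1,\dots,\pi_k)$ maps the span of the elements $\tau^rE(qp)\xi_i$ onto
\[
\tau^r(\Lambda/\tau^h)^k\cong(\Lambda/\tau^{h-r})^k .
\]
This module cannot be generated by fewer than $k$ elements.

On the other hand, $\tau^rE(qp)$ factors through $E(L)$, up to a shift of levels. The module $E(L)$ is a graded subquotient of a free module of rank $m=\#(L\cap N)$. Homogeneous elements of $\Lambda$ are totally ordered by divisibility. By Gaussian elimination, every finitely generated graded submodule of $E(L)$ is therefore generated by $m$ elements. Applying this to the span of the images of the $\xi_i$ gives $m\ge k$.
\end{proof}

\subsection{Proofs of the main results}
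For an open set $V\subset X$ and $L,L'\in\Lag(X)$ define
\begin{equation}\label{e:def}
\rho_V(L,L')=\inf\bigl\{d_H(L,L_0)+\rho^\F(L_0,L_0')+d_H(L_0',L')\bigr\}.
\end{equation}
The infimum is over all generic families $\F\cup\{L_0,L_0'\}$ such that the members of $\F$ lie in $V$. We put
\[
\D_K(L,L')=\sup_{V\supset K\text{ open}}\max\{\rho_V(L,L'),\rho_V(L',L)\}.
\]
By construction $\rho_V$ and $\D_K$ are $1$-Lipschitz for $d_H$ in each variable.

\begin{lem}\label{l:move}
Let $\mathcal Y$ be a generic family containing $L$ and $L'$, and suppose that $\rho_V(L,L')<r$. There is a family $\F$ of Lagrangians in $V$ such that $\mathcal Y\cup\F$ is generic and $\rho^\F(L,L')<r$.
\end{lem}

\begin{proof}
Choose $\F_0,L_0,L_0'$ for which the sum in \eqref{e:def} is less than $r$. Let $\psi$ be a generic, $C^\infty$-small Hamiltonian diffeomorphism. Then $\mathcal Y\cup\psi(\F_0\cup\{L_0,L_0'\})$ is generic and the members of $\F=\psi(\F_0)$ lie in $V$. We have $\rho^\F(\psi L_0,\psi L_0')=\rho^{\F_0}(L_0,L_0')$. By Lemmas \ref{l:basic}(a) and \ref{l:spec},
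\[
\rho^\F(L,L')\le d_H(L,\psi L_0)+\rho^{\F_0}(L_0,L_0')+d_H(\psi L_0',L'),
\]
which is less than $r$ for small $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By continuity it suffices to check the triangle inequality for $\rho_V$ on a generic family $\mathcal Y=\{L,L',L''\}$. Let $r>\rho_V(L,L')$ and $s>\rho_V(L',L'')$. Apply Lemma \ref{l:move} to $\mathcal Y$ and $(L,L')$ to get $\F$. Then apply it to $\mathcal Y\cup\F$ and $(L',L'')$ to get $\mathcal G$. Lemma \ref{l:basic}(a) gives $\rho^{\F\cup\mathcal G}(L,L'')<r+s$. So $\D_K$ is a pseudo-metric.

(i) For transverse pairs this is Lemma \ref{l:spec}, since $\rho_\emptyset=\rho^\emptyset$ on such pairs by Lemma \ref{l:move}. The general case follows by continuity.

(ii) Take a ball of capacity $c$ as in the definition of $\delta(L;L'\cup K)$, and let $V$ be its complement. Let $r>\D_K(L,L')$. Perturb $L'$ slightly inside $V$ to make it transverse to $L$, keeping $\rho_V(L,L')<r$. Lemma \ref{l:move} gives a family $\F$ in $V$ with $\rho^\F(L,L')<r$. By \eqref{e:zero} and Proposition \ref{p:width}, applied to $\F\cup\{L'\}$, we get $c<2r$.

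(iii) Let $x_1,\dots,x_k$ belong to the set on the right-hand side. Choose $r>\D_K(L,L')$ and balls at the $x_i$ that avoid $K$ and have capacity greater than $4r$. Let $V$ be the complement of their union, so that $\rho_V(L',L)<r$.

Perturb $N$ and $L'$ by $C^\infty$-small Hamiltonian isotopies so that $N,L,L'$ are distinct and generic and the points $x_i$ acquire distinct actions. This preserves $\#(L\cap N)$ and the inequality $\rho_V(L',L)<r$. On slightly smaller balls, the perturbed $N$ and $L'$ are straightened by two small shears, of the forms $(q,p)\mapsto(q,p-df(q))$ and $(q,p)\mapsto(q-dg(p),p)$. So the perturbed points still satisfy $\delta_{x_i}(N,L';V)>4r$. Now apply Lemma \ref{l:move} with $\mathcal Y=\{N,L,L'\}$, and then Proposition \ref{p:int}.

(iv) The isotopy $L_t=\varphi^{-t}(L)$ is exact. Along $L_t$ it is generated, up to sign, by the primitive $e^{-t}h_L\circ\varphi^t$. This function extends to a compactly supported Hamiltonian with the same oscillation, after adding a constant. Hence
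\begin{equation}\label{e:hofer}
d_H(L,L_t)\le\int_0^\infty e^{-s}\osc L\,ds=\osc L .
\end{equation}
If $V\supset\Sk$ is open, then $L_t\subset V$ for large $t$. In \eqref{e:def} take $L_0=L_t$ and $\F=\{L_t\}$, and let $L_0'$ be a small generic perturbation of $L'$. Since $L_0=0$ in $\Q_\F$, we obtain $\rho_V(L,L')\le\osc L$.

Next suppose that $K\supset\bigcup\F$, where $\F$ is generic and split-generates. Let $L_0,L_0'$ be generic perturbations of $L,L'$. The identity of $L_0$ factors in the limit category through an iterated cone of members of $\F$. Every morphism of that category is represented in level $0$ after shifting its source, so this cone may be taken in $\langle\F\rangle$. Thus $\eta_r^{L_0}$ factors through $\langle\F\rangle$ for large $r$. By \eqref{e:zero}, $\rho_V(L,L')$ is bounded independently of $V\supset K$.

Optimality is proved in \S\ref{s:ex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:metric}]
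We deform the skeleton until it contains no open piece of any Lagrangian.

A Lagrangian is locally a graph over one of the coordinate Lagrangian planes of a Darboux chart. We can therefore choose countably many Darboux charts $U_m\times P_m$, which are products of open Euclidean balls, and numbers $\ell_m>0$, with the following property. Every non-empty open subset of a Lagrangian contains, for some $m$, the graph of an $\ell_m$-Lipschitz map $g:U_m\to P_m'$. Here $P_m'$ is the closed concentric ball of half the radius. Call these the graphs of class $m$.

\smallskip
\emph{Claim.} Let $S\subset X$ be closed and nowhere dense, and fix $m$ and $\ep'>0$. There are a compact set $Y$ meeting every graph of class $m$, and a compactly supported Hamiltonian diffeomorphism $\psi$ with $\psi(S)\cap Y=\emptyset$, such that the Hofer norm of $\psi$ and its $C^0$-distance to the identity are less than $\ep'$.
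\smallskip

For small $\theta>0$, cover $P_m'$ by balls of radius $\theta$ with centres $p_1,\dots,p_l\in P_m'$. Let $Q_j$ be the closed ball of radius $2\theta$ about $p_j$. Choose distinct points $q_1,\dots,q_l\in U_m$ within $\theta/\ell_m$ of the centre $q_0$ of $U_m$, and put $Y=\bigcup_j\{q_j\}\times Q_j$. For $g$ as above, $g(q_0)$ lies within $\theta$ of some $p_j$, and then $g(q_j)\in Q_j$. So $Y$ meets every graph of class $m$.

The Lagrangian discs $\{q_j\}\times Q_j$ are pairwise disjoint. For small $\theta$ they have disjoint neighbourhoods of diameter less than $\ep'$, and we work in each of these separately. Since $S$ is nowhere dense, an arbitrarily small Hamiltonian diffeomorphism moves some neighbourhood $O$ of the centre $(q_j,p_j)$ off $S$. The flow of $\pm\langle q-q_j,p-p_j\rangle$ contracts the disc, within itself, into $O$. This Hamiltonian vanishes on the disc. Cutting it off close to the disc therefore achieves the contraction with arbitrarily small Hofer norm. The composite of these maps moves $Y$ off $S$, and we let $\psi$ be its inverse. This proves the claim.

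Start with $S_0=\overline{\Sk}$. Apply the claim successively, with constants $\ep_m$, to get $Y_m$, $\psi_m$ and $S_m=\psi_m(S_{m-1})$. Choose the constants so that $\sum_m\ep_m<\ep$ and $\sum_{i>m}\ep_i<\frac12\operatorname{dist}(S_m,Y_m)$ for all $m$. The maps $\Psi_m=\psi_m\circ\dots\circ\psi_1$ converge uniformly to a continuous map $\Psi$. Let $K$ be the closure of $\Psi(S_0)$.

The set $K$ misses every $Y_m$, so it contains no open piece of a Lagrangian. If $L\ne L'$, then $L\setminus L'$ is open in $L$ and non-empty, so it has a point outside $K$. Hence $\delta(L;L'\cup K)>0$, and $\D_K(L,L')>0$ by (ii).

Finally, let $V\supset K$ be open and let $L\subset X_j$. For large $m$, $\Psi_m$ maps the compact set $\bigcap_t\varphi^{-t}(X_j)$ into $V$. Then $\Psi_m(L_t)\subset V$ for large $t$. By \eqref{e:hofer} this Lagrangian is within Hofer distance $\osc L+\ep$ of $L$. As in (iv), $\rho_V(L,L')\le\osc L+\ep$.
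\end{proof}

\begin{proof}[Proof of Theorem \ref{t:weight}]
(a) Let $\X\supset\F$ be generic and let $L,L'\in\X$. By \eqref{e:def}, Theorem \ref{t:A} and Lemma \ref{l:spec},
\[
\D_K(L,L')\le\bar\rho^\F(L,L')\le D^\F(L,L')\le2\sigma(L,L').
\]
This holds in $\C(\X)$ and in the TPC of modules, which contains $\C(\X)$ as a full subcategory. The pseudo-metric of \cite[Corollary 3.7]{BCZ} is a supremum over $\X$ of upper limits of these numbers under small Hamiltonian perturbations of $L$ and $L'$. Since $\D_K$ and $\sigma$ are continuous for $d_H$, the bounds pass to it. Optimality is proved in \S\ref{s:ex}.

(b) In \eqref{e:def} replace $d_H$ by $2d_H$, and replace $\rho^\F$ by $D^\F$ computed in $\C(\X)$. Let the infimum run also over generic families $\X\supset\F\cup\{L_0,L_0'\}$. Taking the supremum over $V\supset K$ defines $\overline\D_K$.

The number $D^\F$ does not increase when $\X$ or $\F$ grows. So Lemma \ref{l:move} and the triangle inequality hold with the same proofs, $\psi$ now being applied to all of $\X$. The two bounds follow as in (a). Any two members of $\F$ are at $D^\F$-distance zero, by (W2). We have shown, for both choices of $K$, that $L$ and $L'$ can be moved into any $V\supset K$ at a Hofer cost independent of $V$. Hence $\overline\D_K(L,L')$ is finite.
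\end{proof}

\subsection{Explicit computations}\label{s:ex}

\subsubsection*{The cylinder}
Let $X=T^*S^1$, and let $K=L'$ be the zero section, which is the skeleton. Let $L$ be the graph of $df$, where $f$ is Morse with two critical points and oscillation $a$. Then $\sigma(L,L')\le a=\osc L$, and $L,L'$ bound two discs of area $a$. Any disc of area less than $2a$ embeds with its real diameter on $L$, one half in one of these discs, and the other half in the adjacent unbounded region. So $\delta(L;L'\cup K)\ge2a$. Equality therefore holds in (i), (ii) and (iv) of Theorem \ref{t:main}.

\subsubsection*{Surgery}
\begin{lem}\label{l:three}
Let $F_1,F_2,L$ be a generic family of graded curves in a Liouville surface, any two of which meet exactly once. Suppose that $L$ is isotopic to a surgery of $F_1$ and $F_2$, and that the three curves bound an embedded triangle of area $a$. Then $D^{\{F_1\}}(L,F_2)\le a$ and $D^{\{F_1,F_2\}}(L,0)\le a$.
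\end{lem}

\begin{proof}
Choose gradings and primitives so that the point of $F_1\cap F_2$ is a morphism of degree $0$ and action $0$, in the direction determined by the surgery. Let $M$ be its cone. Isotopic exact curves are Hamiltonian isotopic. So Seidel's exact triangle \cite[\S17]{Se} gives $L\cong M$ in the limit category, for a suitable grading of $L$.

All generators of $CF(M,M)$ have action $0$, so $M$ is pure. The complex $CF(L,M)$ has two generators and homology $H^*(S^1)$. The generators therefore have degrees $0$ and $1$, and $\hom^t(TL,M)=0$ for all $t$. By Stokes' theorem their actions differ by $a$. The complex $CF(M,L)$ is spanned by the same points, with opposite actions and with the degrees exchanged.

Thus the isomorphism $L\to M$ and its inverse are represented at levels whose sum is $\pm a$. The sign is $+$, because $e_L$ is not represented at a negative level. Lemma \ref{l:upper} gives $D^\F(L,M)\le a$ for every $\F$. By (W2), $D^{\{F_1\}}(M,F_2)=D^{\{F_1,F_2\}}(M,0)=0$.
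\end{proof}

This is the configuration in the plumbing of two copies of $T^*S^1$ studied in \cite[\S3.5.2]{BCZ}, with $\F=\{F_1,F_2\}$. There it is shown that $\delta(L;F_1\cup F_2)=2a$ and $a/4\le D^\F(L,0)\le2a$, and the value $a$ is predicted. Lemma \ref{l:three}, Proposition \ref{p:width} and Theorem \ref{t:A} confirm that
\[
D^\F(L,0)=a .
\]
Since $D^\F(F_2,0)=0$, we also have $D^\F(L,F_2)=a$. So the constant $\frac12$ is optimal for $D^\F$.

\subsubsection*{Losing an intersection point}
In $\R^2/\Z^2$ consider the curves
\[
F=\{y=0\},\quad L'=\{x=\tfrac14\},\quad N=\{y=x\},\quad L=\{y=x+\tfrac12\}.
\]
Cutting along $F$ and $L'$ gives the square $[-\frac34,\frac14]\times[0,1]$. Four segments, lying on $N,L,N,L$ in this order, divide it into regions $R_1,\dots,R_5$, numbered from the lower right corner to the upper left. Let $X$ be the torus with one point removed from each of $R_3$ and $R_4$. Choose an area form with cylindrical ends of infinite area at the punctures, giving $R_1,R_2,R_5$ the areas $a,\ep,a+\ep$.

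The classes of $F,L',N$ form a basis of $H_1(X)$, so there is a Liouville form for which these three curves are exact. The curves $F,L',L$ bound the two triangles $R_1\cup R_2$ and $R_5$. These have equal area, so $L$ is exact too. They contain no punctures, so $L$ is isotopic to a surgery of $F$ and $L'$. All four curves are graded for the constant framing. By Lemma \ref{l:three},
\[
\D_F(L,L')\le D^{\{F\}}(L,L')\le a+\ep .
\]

The curves $N$ and $L'$ meet in a single point $z$. One of the four quadrants at $z$ is $R_1$. The other three lie in components of $X\setminus(F\cup L'\cup N)$ of infinite area. Hence $\delta^\cap(N,L';F)=\delta_z(N,L';F)\ge4a$. Yet $L\cap N=\emptyset$. Letting $\ep\to0$ shows that the constant $4$ in Theorem \ref{t:main}(iii) cannot be lowered, either for $\D_K$ or for $D^\F$, even if $\delta_z$ is replaced by $\delta^\cap$. This completes the proofs of Theorems \ref{t:main} and \ref{t:weight}.

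\end{document}
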